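\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\title{The rank of substitutions and of interval exchanges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the system of a primitive aperiodic substitution either is rigid and of rank one, or has a measure-theoretic rank at least equal to the algebraic degree of its Perron eigenvalue. The second case holds whenever this eigenvalue is neither a Pisot nor a Salem number, so that an irreducible substitution of this kind on $d$ letters has rank exactly $d$. We deduce that, for every $d\geq 3$, the largest rank of an ergodic exchange of $d$ intervals is $d$ if $d$ is even and $d-1$ if $d$ is odd.
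\end{abstract}

The {\em rank} of a measure-preserving transformation is the smallest number of Rokhlin towers whose levels can approximate any partition of the space. A primitive substitution on $d$ letters and an ergodic exchange of $d$ intervals both come with $d$ natural towers, and thus have rank at most $d$; for interval exchanges the argument goes back to Oseledets \cite{ose} in 1966, see the survey \cite{fer}. To know whether this bound is the true value, one has to rule out all other towers, whose bases are arbitrary measurable sets.

This has been done in few cases. The Morse system has rank two \cite{dj} and the Rudin-Shapiro system has rank four \cite{lem}; these results, like those of \cite{lm}, concern substitutions of constant length. Almost every interval exchange has rank one \cite{v2}. According to \cite{fh}, the known exceptions are the exchanges with non-simple spectrum, a family of three-interval exchanges \cite{bcf}, and the square-tiled examples of \cite{fh} itself; for the last two families, what is proved is that the rank is not one. To our knowledge, the largest possible rank of an exchange of $d$ intervals had not been determined.

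In this paper we give an algebraic lower bound. If the system of a primitive substitution is not rigid, its rank is at least the degree of the Perron eigenvalue $\theta$, while if it is rigid its rank is one (Theorem \ref{dich}). The reason is that, without rigidity, a tower can sit only in a bounded number of positions with respect to the words of the substitution. After renormalization, the heights of the towers must then span a copy of $\Q(\theta)$ over $\Q$. To apply this we check that rigidity is impossible when $\theta$ has another conjugate outside the closed unit disc; here we use the spectral estimates of Bufetov and Solomyak \cite{bs} and a theorem of Evertse \cite{ev}.

It follows that a substitution on $d$ letters with an irreducible characteristic polynomial has rank $1$ or $d$, and that the rank is $d$ as soon as $\theta$ is neither Pisot nor Salem (Theorem \ref{subst}). For interval exchanges we get the optimal bound for every $d\geq3$: it is $2\lfloor d/2\rfloor$ (Theorem \ref{max}). Thus the classical bound is reached when $d$ is even, and never when $d$ is odd. The cases we leave open are discussed at the end of Section 4.

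\section{Preliminaries}

Our transformations are invertible and ergodic on a non-atomic standard probability space. For the equivalent definitions of rank we refer to \cite{fer}, and for substitutions to \cite{que}.

\begin{definition}
A {\em tower} $(F,h)$ is a family of disjoint sets $F,TF,\ldots,T^{h-1}F$, called its {\em levels}. The system $(X,T,\mu)$ has {\em rank at most $k$} if, for every finite partition $P$ and every $\varepsilon>0$, there are at most $k$ disjoint towers and, for each of their levels $E$, an atom $P(E)$ of $P$, such that $\sum_E\mu(E\cap P(E))>1-\varepsilon$.

\noindent It is {\em rigid} if there is a sequence $u_n\to\infty$ such that $\mu(A\triangle T^{u_n}A)\to0$ for every measurable $A$.
\end{definition}

\begin{definition}
A {\em symbolic system} is the shift $S$ on a closed invariant set $X\subset\mathcal A^{\Z}$, with $\mathcal A$ finite. Its {\em language} $L$ is the set of words occurring in its points. We write $w=w_0\ldots w_{|w|-1}$ and $[w]=\{x\in X;\ x_0\ldots x_{|w|-1}=w\}$.

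\noindent The system is {\em linearly recurrent} if $X$ is infinite and there is an integer $R$ such that, for all $n$, each word of $L$ of length $Rn$ contains all the words of $L$ of length $n$.
\end{definition}

A linearly recurrent system is minimal and has a unique invariant probability $\mu$ \cite{dur}. We shall use the following standard symbolic form of the rank.

\begin{lemma}\label{tow}
A symbolic system has rank at most $k$ if and only if, for every $\varepsilon>0$, there are at most $k$ disjoint towers $(F_i,h_i)$ with $h_i>1/\varepsilon$, and words $W_i$ of length $h_i$, not necessarily in $L$, such that
\begin{equation}\label{good}
\sum_i\sum_{0\leq j<h_i}\mu\big(S^jF_i\cap[(W_i)_j]\big)>1-\varepsilon .
\end{equation}
\end{lemma}

\begin{proof}
If the rank is at most $k$, we apply the definition, with $\varepsilon/2$, to a partition into cylinders of measure less than $\varepsilon^2/2k$. The towers of height at most $1/\varepsilon$ contribute at most $\varepsilon/2$ to the sum, and we discard them. The first letters of the atoms $P(E)$ give the words $W_i$.

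Conversely, if (\ref{good}) holds, then outside a set of measure at most $(4m+1)\varepsilon$ the word $x_{-m}\ldots x_m$ is the factor of a $W_i$ prescribed by the level of $x$. The partitions given by these words approximate every finite partition as $m\to\infty$.
\end{proof}

\begin{definition}
For $u\geq1$ and a word $w$, let
$$D(u)=\mu\{x;\ x_0\neq x_u\},\qquad m_u(w)=\#\{0\leq i<|w|-u;\ w_i\neq w_{i+u}\}.$$
\end{definition}

In a linearly recurrent system each $D(u)$ is positive, as there is no periodic point. Since cylinders generate the measurable sets, the system is rigid if and only if $\inf_uD(u)=0$. The next lemma says that $D(u)$ can be read, up to a constant, on any single long word.

\begin{lemma}\label{loc}
In a linearly recurrent system, for $w\in L$ and $u\geq1$,
\begin{itemize}
\item[(a)] $m_u(w)\leq R|w|D(u)$;
\item[(b)] if $|w|\geq2Ru$, then $m_u(w)\geq|w|D(u)/4R$.
\end{itemize}
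\end{lemma}

\begin{proof}
For $n\geq u$, the $\mu$-average of $m_u$ on the words of length $n$ is $(n-u)D(u)$. Every word of $L$ of length $R|w|$ contains $w$, which gives (a). Some word $z\in L$ of length $2u$ satisfies $m_u(z)\geq uD(u)$, and $w$ contains $\lfloor|w|/2Ru\rfloor\geq|w|/4Ru$ disjoint copies of $z$, which gives (b).
\end{proof}

\begin{definition}
A {\em substitution} $\zeta$ maps each letter of $\mathcal A$ to a non-empty word, and acts on words and sequences by concatenation. Its {\em matrix} counts the occurrences of each letter in each $\zeta(a)$. It is {\em primitive} if a power of this matrix is positive, and {\em irreducible} if the characteristic polynomial of this matrix is irreducible over $\Q$.

\noindent The {\em system} of a primitive substitution is the symbolic system whose language is made of the factors of the $\zeta^j(a)$. We call $\zeta$ {\em aperiodic} if this system is infinite.
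\end{definition}

From now on, all substitutions are primitive and aperiodic; their systems are then linearly recurrent \cite{dhs}. We denote by $\theta>1$ the Perron eigenvalue of the matrix, and by $r$ its algebraic degree. By the Perron-Frobenius theorem there is $1<\rho<\theta$ such that, for each non-empty word $w$,
\begin{equation}\label{pf}
|\zeta^j(w)|=\ell(w)\theta^j+O(\rho^j).
\end{equation}
The function $\ell$ is positive and additive under concatenation, and $\ell(\zeta(w))=\theta\ell(w)$.

By recognizability \cite{mos,que}, for each $j$ the towers of bases $B_{j,a}=\zeta^j[a]$ and heights $|\zeta^j(a)|$, $a\in\mathcal A$, form a partition of $X$. We call them the {\em towers of order $j$}. By Lemma \ref{tow} they show that the rank is at most $\#\mathcal A$.

\section{Substitutions and the degree of the Perron eigenvalue}

We begin with the rigid case, which needs only linear recurrence.

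\begin{proposition}\label{one}
A rigid linearly recurrent system has rank one.
\end{proposition}

\begin{proof}
Take integers $K\geq2$ and $u\geq1$, a word $z\in L$ of length $RKu$, and its prefix $W$ of length $u$. If $z_i\neq W_{i\bmod u}$, then $z_{i'}\neq z_{i'+u}$ for some $i'\equiv i$ modulo $u$. By Lemma \ref{loc}(a), $z$ thus differs from $W^{RK}$ in at most $RKm_u(z)\leq R^3K^2uD(u)$ places. Each $w\in L$ of length $Ku$ occurs in $z$. Hence it has a factor, starting at some position $0\leq o(w)<u$, which differs from $W^{K-1}$ in at most that many places.

By Rokhlin's lemma there is a tower $(B,Ku)$ of measure at least $1-1/K$. Let
$$F=\bigcup_{w\in L,\ |w|=Ku}\ \bigcup_{0\leq m<K-1}S^{o(w)+mu}(B\cap[w]).$$
Then $(F,u)$ is a tower, and with the word $W$ the sum in (\ref{good}) is at least $(1-1/K)^2-R^3KD(u)$. We choose $K$ large, then $u$ large with $D(u)$ small enough, and apply Lemma \ref{tow}.
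\end{proof}

The lower bounds of \cite{dj,lm,fh} rest on the scarcity of words which are close for the Hamming distance: in those examples, two close words must coincide on a central part. We use the same idea in a much weaker form, which holds as soon as the system is not rigid.

\begin{lemma}\label{sep}
Suppose a linearly recurrent system is not rigid, and put $\delta=\inf_uD(u)>0$ and $\eta=\delta/8R$. Say that a word $W$ {\em nearly occurs} at a position $i$ of a word or sequence if the factor of length $|W|$ starting at $i$ differs from $W$ in fewer than $\eta|W|$ places. Then two distinct positions at which $W$ nearly occurs in a word of $L$ are more than $|W|/2R$ apart.
\end{lemma}

\begin{proof}
If the positions are $i$ and $i+u$, the factor $w$ of length $|W|+u$ starting at $i$ satisfies $m_u(w)<2\eta|W|\leq|w|D(u)/4R$. By Lemma \ref{loc}(b) we must have $|w|<2Ru$.
\end{proof}

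\begin{theorem}\label{dich}
If the system of a substitution is rigid, its rank is one. If it is not rigid, its rank is at least the degree $r$ of $\theta$.
\end{theorem}

\begin{proof}
The first assertion is Proposition \ref{one}. Suppose the system is not rigid and has rank $k$. For each $n$ we take towers $(F_i,h_i)$ and words $W_i$ as in Lemma \ref{tow}, with $\varepsilon=1/n$. We omit the index $n$, and pass to subsequences freely.

\medskip
{\em Step 1: long runs of towers of comparable heights.}
We remove from $F_i$ the points in which $W_i$ does not nearly occur at position $0$. By (\ref{good}), the towers lose a total measure at most $1/\eta n$. We may assume that the number of towers is constant and that the measure of each one converges, and we discard those for which the limit is zero. The remaining towers have measures bounded away from zero, and the complement of their union has measure $\gamma_n\to0$.

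We may also assume that $h_1$ is the smallest height and that each $h_i/h_1$ converges in $[1,\infty]$. We call the index $i$ {\em short} if this limit is finite. Let $F$ be the union of all the bases, $F'$ the union of those with short indices, and $S_F$ the first return map to $F$. For $x\in F_i$ the return time is $h_i+\tau(x)$ with $\tau(x)\geq0$, and $\int_F\tau\,d\mu=\gamma_n$ by Kac's formula.

Call $x\in F'$ {\em bad} if $\tau(x)>\sqrt{\gamma_n}\,h_1$ or $S_Fx\notin F'$. The bad points have measure at most
$$\frac{\sqrt{\gamma_n}}{h_1}+\sum_{i\text{ not short}}\frac1{h_i}=o\Big(\frac1{h_1}\Big)=o(\mu(F')).$$
As $S_F$ preserves the restriction of $\mu$ to $F$, there are integers $Q_n\to\infty$ and points $x\in F'$ such that none of $x,S_Fx,\ldots,S_F^{Q_n}x$ is bad. This gives positions $0=p_0<p_1<\dots<p_{Q_n}$ and short indices $i_q$ such that $W_{i_q}$ nearly occurs at $p_q$ in $x$ and, uniformly in $q$,
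\begin{equation}\label{run}
p_{q+1}-p_q=h_{i_q}+o(h_1).
\end{equation}

{\em Step 2: renormalization.}
Let $j=j(n)$ be the least integer such that $|\zeta^j(a)|\geq h_i$ for all letters $a$ and all short $i$. We may assume that $h_i/\theta^j$ tends to some $t_i\in\,]0,\infty[$ for each short $i$. Let $V$ be the $\Q$-vector space spanned by these $t_i$, so that $\dim V\leq k$.

Write $x=S^o\zeta^j(y)$ with $y\in X$ and $0\leq o<|\zeta^j(y_0)|$. Define $n_q$ and $o_q$ by
\begin{equation}\label{pos}
p_q+o=|\zeta^j(y_0\ldots y_{n_q-1})|+o_q,\qquad0\leq o_q<|\zeta^j(y_{n_q})|.
\end{equation}
Then $n_0=0$, $o_0=o$, and $0\leq n_{q+1}-n_q\leq2$ for $n$ large.

Let $O_n$ be the set of positions at which some $W_i$, with $i$ short, nearly occurs in some word $\zeta^j(ab)$, where $ab\in L$ has two letters. By the choice of $j$, each $o_q$ is in $O_n$. The words $\zeta^j(ab)$ have length $O(h_1)$, so by Lemma \ref{sep} {\em the cardinality of $O_n$ is bounded independently of $n$}.

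By a diagonal extraction we may therefore assume that the sets $\theta^{-j}O_n$ converge to a finite set $O$, that the points $y$ converge to some $y^*\in X$, and that, for each $q$, the integers $i_q$ and $n_q$ are eventually constant and $\theta^{-j}o_q$ tends to some $\omega_q\in O$. Dividing (\ref{run}) and (\ref{pos}) by $\theta^j$, we get for every $q\geq0$
$$\ell(y^*_0\ldots y^*_{n_q-1})=t_{i_0}+\dots+t_{i_{q-1}}+\omega_0-\omega_q\ \in\ V+(O-O).$$

{\em Step 3: the dimension of $V$.}
The last formula shows that $n_q\to\infty$, and the gaps of this sequence are at most $2$. Hence $\ell$ takes finitely many values modulo $V$ on the prefixes of $y^*_0y^*_1\ldots$. By additivity the same is true on its factors, which by minimality are all the words of $L$.

In particular, for a letter $a$, the numbers $\ell(\zeta^m(a))=\theta^m\ell(a)$ lie in finitely many cosets of $V$. Thus there are $m<m'$ for which the $r$-tuples $(\theta^{m+i}\ell(a))_{0\leq i<r}$ and $(\theta^{m'+i}\ell(a))_{0\leq i<r}$ agree modulo $V$. The $r$ numbers
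$$(\theta^{m'}-\theta^m)\,\ell(a)\,\theta^i,\qquad0\leq i<r,$$
are then in $V$, and they are linearly independent over $\Q$. Hence $r\leq\dim V\leq k$.
\end{proof}

Thus, when $\theta$ is irrational, rank one is equivalent to rigidity. This fails for an integer $\theta$, as is shown by Chacon's map.

\section{Non-Pisot substitutions}

To use Theorem \ref{dich} we have to exclude rigidity. This is known for several families \cite{lm,fhz,rob,fh}, and a sufficient condition for primitive substitutions, which we do not use, has recently been given in \cite{hs}. We need a condition which bears on $\theta$ alone.

In this section {\em $\theta$ has a Galois conjugate $\beta\neq\theta$ with $|\beta|>1$}; in other words, $\theta$ is neither a Pisot nor a Salem number, integers being counted as Pisot numbers. We write $\|x\|$ for the distance from a real number $x$ to $\Z$, and $e(x)=e^{2\pi ix}$.

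\subsection{The powers of $\theta$ modulo one}

The arithmetic tool of \cite{bs} is a lower bound of order $\log n$ for the number of $j<n$ such that $\alpha\theta^j$ is far from the integers. We need slightly more, and get it from the following consequence of the Subspace Theorem.

Let $\mathbb K$ be a number field. We normalize its absolute values so that the product formula holds and $|x|_v$ is $|\varphi(x)|$, resp.\ $|\varphi(x)|^2$, at the place $v$ of a real, resp.\ complex, embedding $\varphi$. Let $\mathcal S$ be a finite set of places containing the infinite ones, $v_0\in\mathcal S$, $p\geq1$ and $\varepsilon>0$. By Theorem 2 of \cite{ev}, there is $c>0$ such that, for all algebraic integers $x_1,\ldots,x_p$ of $\mathbb K$ with no vanishing non-empty subsum,
\begin{equation}\label{eve}
|x_1+\dots+x_p|_{v_0}\prod_{i=1}^p\prod_{v\in\mathcal S}|x_i|_v\ \geq\ c\,\max_i|x_i|_{v_0}\,\Big(\max_{i,\varphi}|\varphi(x_i)|\Big)^{-\varepsilon}.
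\end{equation}

\begin{lemma}\label{dig}
There is $\varepsilon_0>0$ such that, uniformly for $\alpha$ in any compact subset of $]0,\infty[$,
$$\lim_{n\to\infty}\frac{\#\{0\leq j<n;\ \|\alpha\theta^j\|\geq3\varepsilon_0\}}{\log n}=+\infty.$$
\end{lemma}

\begin{proof}
Let $P(X)=\sum_{i\leq r}p_iX^i=(X-\theta)\sum_{i<r}q_iX^i$ be the minimal polynomial of $\theta$, so that $q_i\in\Z[\theta]$, and let $3\varepsilon_0=1/\sum|p_i|$. Let $a_j$ be a nearest integer to $\alpha\theta^j$, and put
$$b_j=\sum_{i\leq r}p_ia_{j+i}\in\Z,\qquad z_j=\sum_{i<r}q_ia_{j+i}\in\Z[\theta].$$
All the estimates below are uniform in $\alpha$. As $P(\theta)=0$, the $b_j$ are bounded, and $b_j\neq0$ implies $\|\alpha\theta^{j+i}\|\geq3\varepsilon_0$ for some $0\leq i\leq r$. It is thus enough to find an integer $A\geq2$ such that the number of non-zero $b_j$ with $s\leq j<As$ tends to infinity with $s$; the lemma follows by summing over $s=1,A,A^2,\ldots$

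We have $z_j=\alpha P'(\theta)\theta^j+O(1)$. For every embedding $\varphi$ of $\Q(\theta)$ other than the identity, $\sum\varphi(q_i)\theta^i=0$, and hence $\varphi(z_j)=O(1)$. Let $\varphi_0$ be the embedding with $\varphi_0(\theta)=\beta$. For large $s$, the algebraic integer $z_s$ is non-zero, so its norm $\mathrm N(z_s)$ has modulus at least $1$, and
$$|\mathrm N(z_s)|\leq C\theta^s,\qquad|\varphi_0(z_s)|\geq C^{-1}\theta^{-s}.$$

Suppose that at most $p$ of the $b_j$, $s\leq j<m$, are non-zero. From $z_{j+1}=\theta z_j+b_j$ we get
$$z_m=\theta^{m-s}z_s+\sum_{s\leq j<m}b_j\theta^{m-1-j}.$$
For large $s$ we have $|z_s|>\sum_{j\geq s}|b_j|\theta^{s-1-j}$, so the first term belongs to no vanishing subsum. After deleting a maximal vanishing subsum, $z_m$ is written as a sum of at most $p+1$ terms, including the first one, with no vanishing subsum.

We apply (\ref{eve}), where $v_0$ is the place of $\varphi_0$ and $\mathcal S$ is made of the infinite places and of the primes dividing $\theta$. As $\prod_{v\in\mathcal S}|\theta|_v=1$ and $\varphi_0(z_m)$ is bounded, the left side is $O(\theta^s)$. All the conjugates of the terms are $O(\theta^m)$, and the image of the first term by $\varphi_0$ has modulus at least $C^{-1}|\beta|^{m-s}\theta^{-s}$. Whether $v_0$ is real or complex, we obtain
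$$|\beta|^{m-s}\leq C_{p,\varepsilon}\,\theta^{2s+\varepsilon m}.$$
If $\varepsilon$ is chosen with $\theta^\varepsilon=|\beta|^{1/2}$, this gives $|\beta|^{m/2}\leq C_p\theta^{3s}$. Fix $A$ with $|\beta|^{A/2}>\theta^3$. Then, for $m=As$, the integer $s$ is bounded in terms of $p$, as required.
\end{proof}

\subsection{The absence of rigidity}

We fix a letter $c$ and a word $v$ beginning with $c$ such that $vc\in L$. Replacing $\zeta$ by a power changes neither the system nor our hypothesis on $\theta$, since $1<|\beta|<\theta$. We may thus assume that each $\zeta(a)$ contains $vc$ and all the letters. Put $l_j=|\zeta^j(v)|$. The first step is to turn arbitrary rigidity times into times of this form.

\begin{lemma}\label{ret}
If the system is rigid, then $\liminf_{N\to\infty}\max_{N\leq j<N+H}D(l_j)=0$ for every $H\geq1$.
\end{lemma}

\begin{proof}
Given $u$, let $N$ be the least integer with $|\zeta^N(c)|\geq u$, and let $N\leq j<N+H$; then $l_j\leq C_Hu$. Take a word $w\in L$ of length $2Rl_j$ beginning with $\zeta^j(vc)$. As $v$ begins with $c$, we have $w_i=w_{i+l_j}$ for $0\leq i<u$. Hence, whenever $w_i\neq w_{i+l_j}$, there is an $i'$, congruent modulo $u$ to $i$ or to $i+l_j$, with $w_{i'}\neq w_{i'+u}$. Thus $m_{l_j}(w)\leq2(|w|/u+1)m_u(w)$, and Lemma \ref{loc} gives $D(l_j)\leq C'_HD(u)$. We let $u\to\infty$ with $D(u)\to0$.
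\end{proof}

\begin{proposition}\label{nonrig}
If $\theta$ is neither Pisot nor Salem, the system is not rigid.
\end{proposition}

\begin{proof}
Let $Ug=g\circ S^{-1}$, and let $\sigma_g$ be the spectral measure of $g$ for $U$, on $[-\frac12,\frac12[$. We take a large integer $s_0$, the indicator function $f$ of the tower of order $s_0$ with base $B_{s_0,c}$, and $\sigma=\sigma_f$. The constants $C$ and $c_0$ below do not depend on $s_0$, nor on the integers $H$ and $N$ introduced later.

\medskip
{\em Step 1: the small frequencies.}
In each tower of order $s_0+1$, both values of $f$ are taken on a proportion of the levels which is bounded below. So $\sigma\{\xi\neq0\}$, which is the variance of $f$, is at least $2c_0$ for some $c_0>0$. Also $\|U^if-f\|_2^2\leq Ci\theta^{-s_0}$, while $\frac1n\sum_{i<n}|e(i\xi)-1|^2\geq1$ for $\frac1n\leq|\xi|\leq\frac12$. Therefore $\sigma\{|\xi|\geq\frac1n\}\leq Cn\theta^{-s_0}$. Hence there is an integer $k\geq1$, independent of $s_0$, such that with $s_1=s_0-k$
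\begin{equation}\label{mass}
\sigma(Z)\geq c_0,\qquad\text{where }Z=\{\xi;\ 0<|\xi|\leq\theta^{-s_1}\}.
\end{equation}

{\em Step 2: local estimates.}
For $j\geq s_0$, the function $f$ is constant on the levels of the towers of order $j$. Let $f_{j,a}(i)$ be its value on $S^iB_{j,a}$, and put
$$\Phi_{j,a}(\xi)=\sum_{0\leq i<|\zeta^j(a)|}f_{j,a}(i)e(i\xi),\qquad M_j(\xi)=\max_a\frac{|\Phi_{j,a}(\xi)|}{\ell(a)\theta^j}.$$
Call $j$ {\em active} for $\xi$ if $\|\xi l_j\|\geq\varepsilon_0$. We shall use three facts, the first two being adapted from Section 3 of \cite{bs}:
\begin{itemize}
\item[(i)] $M_{j+1}(\xi)\leq M_j(\xi)$, and $M_{j+1}(\xi)\leq qM_j(\xi)$ if $j$ is active for $\xi$, for a constant $0<q<1$;
\item[(ii)] $\sigma(E)\leq C\sup_EM_j^2$ for every Borel set $E$ of diameter at most $\theta^{-j}$;
\item[(iii)] $\sum_I\sup_IM_j^2\leq C$ for every family of disjoint intervals $I\subset[-\frac12,\frac12[$ of length $\theta^{-j}$.
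\end{itemize}

For (i), note that $\Phi_{j+1,a}$ is the sum, over the successive letters $b$ of $\zeta(a)$, of the $\Phi_{j,b}$ multiplied by numbers of modulus one, and that the corresponding $\ell(b)$ add up to $\theta\ell(a)$. The first and last letters of an occurrence of $vc$ together contribute a term of modulus $|1+e(\xi l_j)|\,|\Phi_{j,c}(\xi)|$.

For (ii), we write $f=\sum_{a,i}f_{j,a}(i)U^i1_{B_{j,a}}$, which gives
$$\sigma(E)^{1/2}\leq\sum_a\sup_E|\Phi_{j,a}|\ \sigma_{1_{B_{j,a}}}(E)^{1/2}.$$
Let $B=B_{j,a}$, $\xi_0\in E$ and $n=\min(|\zeta^j(a)|,\lfloor\theta^j/6\rfloor)$. The sets $S^iB$, $0\leq i<n$, are disjoint, so $\int|\sum_{i<n}e(i(\xi-\xi_0))|^2d\sigma_{1_B}(\xi)=n\mu(B)$. The integrand is at least $n^2/4$ on $E$, and thus $\sigma_{1_B}(E)\leq4\mu(B)/n\leq C\theta^{-2j}$.

For (iii), with $\Phi=\Phi_{j,a}$, we sum the inequalities $\sup_I|\Phi|^2\leq\theta^j\int_I|\Phi|^2+2\int_I|\Phi\Phi'|$. By Parseval's formula, the integrals of $|\Phi|^2$ and $|\Phi'|^2$ over a period are at most $C\theta^j$ and $C\theta^{3j}$, so the total is at most $C\theta^{2j}$.

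\medskip
{\em Step 3: separation of frequencies with few active indices.}
Fix $\gamma>0$ with $\rho^{1+\gamma}<\theta$, and $K=1/\log(1/q)$. For integers $H\geq1$, $N\geq s_0$ and $s_1\leq t\leq N$, let
$$n(t)=\min(\lfloor\gamma t\rfloor,\ N+H-t).$$
Call $t$ {\em quiet} for $\xi$ if at most $K\log n(t)$ indices in $[t,t+n(t)[$ are active for $\xi$. We claim that, when $s_0$ and $H$ are large enough,
\begin{equation}\label{quiet}
\text{if $t$ is quiet for both $\xi$ and $\xi'$, then }|\xi-\xi'|\notin\,]\theta^{-t-1},\theta^{-t}].
\end{equation}
Otherwise $\alpha=\ell(v)\theta^t|\xi-\xi'|$ lies in $[\ell(v)/\theta,\ell(v)]$, and by (\ref{pf}), for $0\leq i<n(t)$,
$$\big|\,|\xi-\xi'|\,l_{t+i}-\alpha\theta^i\big|\leq C\theta^{-t}\rho^{(1+\gamma)t}<\varepsilon_0.$$
So $\|\alpha\theta^i\|<3\varepsilon_0$ unless $t+i$ is active for $\xi$ or $\xi'$, which happens for at most $2K\log n(t)$ values of $i$. As $n(t)\geq\min(\lfloor\gamma s_1\rfloor,H)$ is large, this contradicts Lemma \ref{dig}.

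\medskip
{\em Step 4: conclusion.}
Let $E_N$ be the set of $\xi\in Z$ with no active index in $[N,N+H[$. For such a $\xi$, the index $N$ is quiet. We split $E_N$ into the set $E'_N$ on which every $t\in[s_1,N]$ is quiet, and the sets $E_{N,t}$, $s_1\leq t<N$, on which $t$ is the largest index in $[s_1,N]$ which is not quiet.

Every index is quiet for $\xi'=0$. So (\ref{quiet}) gives $0<|\xi|\leq\theta^{-N}$ on $E'_N$, and $\sigma(E'_N)\to0$ as $N\to\infty$.

Now fix $t$ and put $s=\max(t+1,s_0)$, so that $s-t\leq k$. Cover $Z$ by disjoint intervals $I$ of length $\theta^{-s}$. On $E_{N,t}$ all the indices in $[s,N]$ are quiet, so by (\ref{quiet}) each set $E_{N,t}\cap I$ has diameter at most $\theta^{-N}$. As $t$ is not quiet and no index in $[N,N+H[$ is active, each $\xi\in E_{N,t}$ has at least $K\log n(t)-k$ active indices in $[s,N[$. By (ii) at order $N$, then (i), then (iii) at order $s$,
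$$\sigma(E_{N,t})\leq Cq^{2(K\log n(t)-k)}\sum_I\sup_IM_s^2\leq\frac C{n(t)^2}.$$
Summing over $t$, we get
$$\limsup_{N\to\infty}\sigma(E_N)\leq C\Big(\frac1{s_1}+\frac1H\Big).$$
We fix $s_0$ and $H$ so large that the right side is less than $c_0$.

Suppose the system is rigid. By Lemma \ref{ret} there is a sequence of $N\to\infty$ along which $\max_{N\leq j<N+H}\|U^{l_j}f-f\|_2\to0$. Since $\|U^{l_j}f-f\|_2^2=\int|e(\xi l_j)-1|^2d\sigma$, we have $\sigma(E_N)\to\sigma(Z)$ along this sequence. This contradicts (\ref{mass}).
\end{proof}

Theorem \ref{dich} and Proposition \ref{nonrig} now give our main result on substitutions.

\begin{theorem}\label{subst}
Let $\zeta$ be a primitive aperiodic substitution on $d$ letters, whose Perron eigenvalue has degree $r$ and is neither a Pisot nor a Salem number. The rank of its system is between $r$ and $d$. If $\zeta$ is irreducible, the rank is exactly $d$.
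\end{theorem}

For example, $1\mapsto1222$, $2\mapsto1$ has rank two. More generally, on two letters and with $\theta$ irrational, the rank is two if $\theta$ is not Pisot; it is one if $\theta$ is Pisot, as the spectrum is then discrete \cite{hos} and the system rigid.

The substitution $1\mapsto2$, $2\mapsto3$, \ldots, $d-1\mapsto d$, $d\mapsto12$ has rank $d$ for every $d\geq4$. Indeed its characteristic polynomial $X^d-X-1$ is irreducible \cite{sel} and not reciprocal, and its positive root is smaller than that of $X^3-X-1$, which is the least Pisot number \cite{sie}.

\section{Interval exchanges}

\subsection{The transformations}

\begin{definition}
Given points $0=\beta_0<\beta_1<\dots<\beta_d=1$ and a permutation $\pi$ of $\{1,\ldots,d\}$, the associated {\em exchange of $d$ intervals} is the bijection $T$ of $[0,1[$ which translates the intervals $[\beta_{i-1},\beta_i[$ so as to reorder them by $\pi$.

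\noindent It satisfies the {\em i.d.o.c. condition} if the orbits of $\beta_1,\ldots,\beta_{d-1}$ are infinite and pairwise disjoint. We call it {\em self-induced} if moreover its coding by the $d$ intervals is the system of a primitive substitution.
\end{definition}

We consider exchanges which are ergodic for the Lebesgue measure. By the decomposition into periodic and minimal components (\cite{kh}, Section 14.5), all their half-orbits are dense. In particular they are measurably isomorphic to their codings.

We need two classical facts, for which we refer to \cite{v1,via}. In both, $M$ is a compact translation surface of genus $g$, with a set $\Sigma$ of $s\geq1$ marked points containing the conical points. The angle at $P\in\Sigma$ is $2\pi k_P$, and $\sum k_P=2g+s-2$.
\begin{itemize}
\item[(F1)] An ergodic i.d.o.c. exchange of $d$ intervals is the first return map of the vertical flow on such a surface, with $d=2g+s-1$, to a horizontal segment $I$ whose endpoints are in $\Sigma$. No vertical segment joins two marked points, equal or not, and every vertical separatrix is dense. The numbers $g$ and $s$ depend only on $\pi$.
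\item[(F2)] Suppose $(M,\Sigma)$ has an affine automorphism whose derivative has eigenvalues $\lambda>1$ and $\lambda^{-1}$. Then the first return map of the flow in the expanded direction to a suitable segment is a self-induced exchange of $2g+s-1$ intervals, and the Perron eigenvalue of its substitution is a power of $\lambda$.
\end{itemize}

\subsection{Saving one tower}

\begin{proposition}\label{upper}
An ergodic exchange of $d$ intervals has rank at most $d$. Its rank is at most $d-1$ if it does not satisfy the i.d.o.c. condition, or if $s\geq2$. In particular its rank is at most $d-1$ whenever $d$ is odd.
\end{proposition}

\begin{proof}
It is enough to find, for every small $\varepsilon$, the required number of disjoint towers whose levels are intervals of length $O(\varepsilon)$ and cover all but $O(\varepsilon)$ of $[0,1[$.

We first recall the classical argument. For $1\leq i<d$, let $c_i$ be the first point of the sequence $\beta_i,T^{-1}\beta_i,\ldots$ which is in $]0,\varepsilon[$. Let $t=\max c_i$, and let $c'$ be the first point of $T^{-1}t,T^{-2}t,\ldots$ which is in $]0,t[$. Cut $]0,t[$ at $c'$ and at the $c_i\neq t$. Each piece avoids the $\beta_i$ until its first return to $]0,t[$, and it then returns entirely, as it does not contain $t$. The pieces are thus the bases of at most $1+\#\{c_1,\ldots,c_{d-1}\}\leq d$ towers, which cover $[0,1[$ up to a finite set. If the i.d.o.c. condition fails, then $T^m\beta_i=\beta_j$ for some $m\geq1$ and $i\neq j$. So $c_i=c_j$ for $\varepsilon$ small, and there are at most $d-1$ towers.

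Suppose now that the i.d.o.c. condition holds and $s\geq2$. We shall cut the surface of (F1) into $d-1$ thin rectangles. Fix $P\in\Sigma$, and draw a graph as follows.
\begin{itemize}
\item From each marked point $Q\neq P$, draw initial segments of its $2k_Q$ vertical separatrices, upward and downward. Take them so long that their union $\mathcal V$ crosses each of the $2k_P$ horizontal separatrices of $P$ within distance $\varepsilon$ of $P$.
\item Draw each horizontal separatrix of $P$ up to its first point on $\mathcal V$, and call $\mathcal H$ the union of these segments. Lengthening $\mathcal V$ slightly if necessary, we may assume that they end at interior points of the vertical segments.
\item Extend each vertical segment from its free end until it next meets $\mathcal H$.
\end{itemize}
As no vertical segment joins marked points, each extension stops at a point of $\mathcal H$ which is neither $P$ nor an end of $\mathcal H$, and the extended $\mathcal V$ is a disjoint union of stars. For $\varepsilon$ small, $\mathcal H$ is also a star.

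The graph $\mathcal H\cup\mathcal V$ contains $\Sigma$, and all its angles at marked points are equal to $\pi$. Its other vertices are T-junctions, one at the end of each segment. There are $2\sum_{Q\in\Sigma}k_Q=2(d-1)$ of them, and they create $4(d-1)$ right angles. Cut $M$ along this graph. By the Gauss-Bonnet formula, a piece with $m$ right angles has Euler characteristic $m/4$, so it is either a rectangle or an annulus without corners. The second case is impossible, since $\mathcal H$ and $\mathcal V$ contain no cycle. Hence there are exactly $d-1$ rectangles. Their horizontal sides lie in $\mathcal H$, so their widths are at most $2\varepsilon$.

The interior of a rectangle contains no endpoint of $I$. It therefore meets $I$ in finitely many segments of full width, each of which is sent by $T$ onto the next one above. These $d-1$ towers cover $I$, except for finitely many points and for $I\cap\mathcal H$, which has length $O(\varepsilon)$.

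Finally, if $d=2g+s-1$ is odd, then $s$ is even, and so $s\geq2$.
\end{proof}

\subsection{Exchanges of maximal rank}

\begin{theorem}\label{self}
Let $T$ be a self-induced exchange of $d$ intervals whose Perron eigenvalue has degree $2\lfloor d/2\rfloor$ and is neither a Pisot nor a Salem number. Then $T$ has rank $2\lfloor d/2\rfloor$.

Every self-induced exchange of three intervals with permutation $(3,2,1)$ has rank two.
\end{theorem}

\begin{proof}
The upper bounds come from Proposition \ref{upper}, and the first lower bound from Theorem \ref{subst}. In the second case $T$ is linearly recurrent, hence not rigid by \cite{fhz} or \cite{rob}. The lengths of the intervals are the frequencies of the letters, so they form a Perron eigenvector. If $\theta$ were rational they would be rational, and $T$ would be periodic. Thus $r\geq2$, and Theorem \ref{dich} applies.
\end{proof}

It remains to see that such exchanges exist. Pseudo-Anosov dilatations of large degree are well known, see \cite{str}; as we need to control the marked points and the conjugates as well, we give a direct construction.

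\begin{lemma}\label{exist}
For every $d\geq4$, some exchange of $d$ intervals satisfies the hypotheses of the first part of Theorem \ref{self}.
\end{lemma}

\begin{proof}
Let $g=\lfloor d/2\rfloor$. Take a chain of simple closed curves $\gamma_1,\ldots,\gamma_d$ on an oriented surface, in which consecutive curves cross once and the other pairs are disjoint. A regular neighbourhood of the chain has genus $g$, and $s=1$ or $2$ boundary components according as $d$ is even or odd. We fill each of them with a disc containing one marked point; then $2g+s-1=d$.

Let $N$ be the $g\times(d-g)$ matrix of intersections between the even and the odd curves. It has rank $g$, and $J=NN^{t}$ is positive definite and tridiagonal, with ones next to the diagonal. For an integer $m\geq1$, let $\Delta=\mathrm{diag}(m,1,\ldots,1)$, and let $\nu$ be the Perron eigenvalue of $\Delta J$.

We use Thurston's construction (\cite{thu}; see \cite{mcm} for the version with multiplicities). Compose the Dehn twists along the even curves, $\gamma_2$ being taken $m$ times, with the inverse twists along the odd curves. The result is affine for a flat structure in which the even curves are horizontal and the odd curves vertical, and its derivative has trace $2+\nu$. The curves of a chain can be oriented so that all the crossings of an even with an odd curve have the same sign, so this is a translation surface. The eigenvalue $\lambda>1$ of the derivative is a root of the monic polynomial of degree $2g$
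$$P_m(X)=X^g\det(x\,\mathrm{Id}-\Delta J)=X^g\big(m\chi(x)+(1-m)x\chi_1(x)\big),\qquad x=X+X^{-1}-2.$$
Here $\chi$ is the characteristic polynomial of $J$, and $\chi_1$ is that of $J$ without its first row and column.

The polynomials $\chi(x)$ and $x\chi_1(x)$ have no common root, by the three-term recurrence for tridiagonal determinants and because $\chi(0)\neq0$. Hence $X^g\chi(x)$ and $X^gx\chi_1(x)$, which are polynomials in $X$ with constant term $1$, are coprime. So $P_m(X)$, which has degree one in $m$, is irreducible in $\Q[m,X]$. By Hilbert's irreducibility theorem, it is irreducible in $\Q[X]$ for infinitely many positive integers $m$; we fix one of them.

The matrix $\Delta J$ is similar to $\Delta^{1/2}J\Delta^{1/2}$, so its eigenvalues are positive. Therefore the $2g$ conjugates of $\lambda$ are distinct positive real numbers, and $g\geq2$ of them are larger than $1$. The same is then true for every positive power of $\lambda$, and we conclude by (F2).
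\end{proof}

\begin{theorem}\label{max}
For every $d\geq3$, the largest rank of an ergodic exchange of $d$ intervals is $d$ if $d$ is even, and $d-1$ if $d$ is odd.
\end{theorem}

\begin{proof}
The upper bound is Proposition \ref{upper}. For $d\geq4$ it is reached by Lemma \ref{exist} and Theorem \ref{self}. For $d=3$ we may use the examples of \cite{bcf}, or apply Theorem \ref{self} to the exchange defined by a loop with primitive matrix at $(3,2,1)$ in the Rauzy diagram.
\end{proof}

Our method leaves some cases open. When $\theta$ is a Pisot or Salem number, an irreducible substitution on $d$ letters still has rank $1$ or $d$ by Theorem \ref{dich}, but we do not decide which. Likewise, Forni's question whether self-induced interval exchanges with a non-circular permutation are non-rigid (Question 3 in the arXiv version of \cite{fh}) is answered by Proposition \ref{nonrig} only when $\theta$ is neither Pisot nor Salem. For permutations with $s\geq3$, a self-induced exchange whose Perron eigenvalue has degree $2g$ and is neither Pisot nor Salem has a rank between $2g$ and $2g+s-2$. The degree of $\theta$ does not see the additional marked points, and we do not know whether {\em each of them can force one more tower}.

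\end{document}
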